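\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\FF}{{\mathbb F_2^\omega}}

\title{Polynomial maps which are not good for nice recurrence:\\
a short proof with exact intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\FF$ be the direct sum of countably infinitely many copies of $\F$.
Zelada disproved a conjecture of Bergelson and McCutcheon by constructing weakly
mixing $\FF$-systems in which a set of measure $\delta\le 1/2$ meets its
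translates along a polynomial of degree $d$ in measure approximately
$\delta/2^d$. We give a short, self-contained proof of this theorem, based on
Razborov's random polynomial for the OR function. The proof needs no Markov
chain estimates and no passage to subgroups, because the intersections have
measure exactly $\delta/2^d$. We also show that this value is optimal when
$\delta=1/2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of polynomial recurrence begins with the following theorem.

\begin{thm}[Furstenberg \cite{F}, S\'ark\"ozy \cite{Sa}]\label{thm:FS}
If $A$ is a set of positive measure in an invertible probability preserving
system $(X,\mathcal A,\mu,T)$, and $p\in\Z[x]$ satisfies $p(0)=0$, then
$\mu(A\cap T^{-p(n)}A)>0$ for infinitely many $n\in\Z$.
\end{thm}

Furstenberg's argument gives intersections almost as large as those of
independent sets. Following \cite{Z}, call a map $p:H\to G$ between countably
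infinite abelian groups \emph{good for nice recurrence} if the set
\[
\{h\in H \mid \mu(A\cap T^{-p(h)}A)>\mu(A)^2-\epsilon\}
\]
is infinite whenever $(X,\mathcal A,\mu,(T^g)_{g\in G})$ is a probability
preserving system, $A\in\mathcal A$, and $\epsilon>0$. Many polynomial maps
vanishing at zero have this property (see, for instance, \cite{BFM,BR}), and a
conjecture of Bergelson and McCutcheon \cite[Conjecture 2]{BM} would imply that
all of them do. Zelada \cite{Z} refuted the conjecture in every degree
$d\ge2$. The purpose of this note is to give a simpler proof of Zelada's main
theorem.

\subsection{Background on polynomial maps and weak mixing}

For a map $p:H\to G$ between abelian groups and $h\in H$, put
$D_hp(x)=p(x+h)-p(x)$. The map $p$ is a \emph{polynomial} if, for some
$d\in\N=\{1,2,\dots\}$, all the derivatives $D_{h_1}\cdots D_{h_{d+1}}p$ are
identically zero. The least such $d$ is its \emph{degree}.

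As in \cite{Z}, a system $(X,\mathcal A,\mu,(T^g)_{g\in G})$ is \emph{weakly
mixing} if each $A\in\mathcal A$ admits a sequence $(g_k)$ in $G$ along which
$\mu(A\cap T^{g_k}B)\to\mu(A)\mu(B)$ for all $B\in\mathcal A$.

We regard $\FF$ as the space of finitely supported column vectors
$\xi=(\xi_i)_{i\in\N}$ over the two-element field $\F$, with standard basis
$e_1,e_2,\dots$.

\subsection{Statement of the main result}

\begin{thmA}[Zelada {\cite[Theorem A]{Z}}]
For each $d\in\N$ there exist a weakly mixing system
$(X,\mathcal A,\mu,(T^\xi)_{\xi\in\FF})$, sets $A_\delta\in\mathcal A$ of
measure $\delta$ for $\delta\in(0,1/2]$, and a polynomial $p_d:\FF\to\FF$ of
degree $d$ such that the following holds. For every $\epsilon\in(0,1/2)$ there
is an injective homomorphism $\varphi_{d,\epsilon}:\FF\to\FF$ for which
$p_{d,\epsilon}=p_d\circ\varphi_{d,\epsilon}$ has degree $d$, vanishes at zero,
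and satisfies
\begin{equation}\label{eq:A}
\Big\{\xi\in\FF \;\Big|\;
\Big|\mu(A_\delta\cap T^{-p_{d,\epsilon}(\xi)}A_\delta)-\frac{\delta}{2^d}\Big|
\ge\epsilon\delta\Big\}=\{0\}
\qquad\text{for all }\delta\in(0,1/2].
\end{equation}
\end{thmA}

We prove it in the following stronger form, which has no error term.

\begin{thmB}
For each $d\in\N$ there exist a weakly mixing system
$(X,\mathcal A,\mu,(T^\xi)_{\xi\in\FF})$, sets $A_\delta\in\mathcal A$ of
measure $\delta$ for $\delta\in(0,1/2]$, and a polynomial $p_d:\FF\to\FF$ of
degree $d$ with $p_d(0)=0$ such that
\begin{equation}\label{eq:B}
\mu(A_\delta\cap T^{-p_d(\xi)}A_\delta)=\frac{\delta}{2^d}
\qquad\text{for all }\xi\ne0\text{ and all }\delta\in(0,1/2].
\end{equation}
\end{thmB}

Theorem A follows by letting every $\varphi_{d,\epsilon}$ be the identity.
Indeed, the absolute value in \eqref{eq:A} is then $0$ for $\xi\ne0$, and it is
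$\delta(1-2^{-d})\ge\delta/2>\epsilon\delta$ for $\xi=0$. Note also that for
$d\ge2$ and $\delta=1/2$ the value in \eqref{eq:B} is at most $1/8$, whereas
$\mu(A_{1/2})^2=1/4$. So $p_d$ is not good for nice recurrence when $d\geq 2$.

\subsection{The sharpness of Theorem B}

Let $a_d$ be the infimum of $\sup_{\xi\ne0}\mu(A\cap T^{-p(\xi)}A)$ over all
probability preserving $\FF$-systems, all sets $A$ of measure $1/2$, and all
polynomials $p:\FF\to\FF$ of degree $d$ with $p(0)=0$. It is shown in
\cite[Corollary C]{Z} that $1/(2^{d+2}-2)\le a_d\le 1/2^{d+1}$. The next result,
which is not needed for Theorems A and B, closes this gap.

\begin{corC}
We have $a_d=1/2^{d+1}$ for all $d\in\N$.
\end{corC}

\subsection{Connections with earlier work}

If $M$ is a uniformly random matrix over $\F$ with $d$ rows, then
\begin{equation}\label{eq:OR}
\xi\longmapsto 1+\prod_{j=1}^d\Big(1+\sum_i M_{ji}\xi_i\Big)
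\end{equation}
vanishes precisely when $M\xi=0$. For each $\xi\ne0$ this happens with
probability $2^{-d}$. This random polynomial is Razborov's approximation to the
OR function \cite{R}, a standard tool in circuit complexity (see also \cite{Sm}
and \cite[Lemma 7]{STV}). Our proof turns it directly into a dynamical system.

The closest earlier work is the proof in \cite{Z}, which is the only other proof
of Theorem A that we know. We keep three of its ideas: rotating a circle by $0$
or $1/2$ according to an OR of $d$ parities, passing to a Bernoulli power to
obtain weak mixing, and bounding the degree by counting the solutions of a linear
system. We make two changes.

\begin{enumerate}
\item In our notation, the columns of $M$ in \cite{Z} are drawn from the $d+1$
vectors of $\F^d$ having at most one non-zero entry. Then $M\xi$ is the position
of a random walk, and it is in general only asymptotically uniform. This calls for
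a Perron--Frobenius argument \cite[Section 3]{Z} extending estimates from
\cite{Z0}, for homomorphisms which force the walk to be long, and for a proof
that these homomorphisms preserve the degree \cite[Section 2]{Z}. With uniform
columns, all three steps disappear.

\item In \cite{Z} the polynomial is fixed in advance as the tensor power
$\xi\mapsto\xi^{\otimes d}$. The action is defined on each monomial by a sum over
subsets and bijections, and these sums are then reassembled into an OR
\cite[Section 4.1 and Lemma 3.2]{Z}. We let the polynomial take its values in a
group of functions of $M$, which acts by evaluation. Nothing has to be expanded
or reassembled.
\end{enumerate}

Section~\ref{sec:maps} defines $p_d$ and finds its degree, and
Section~\ref{sec:proof} completes the proof of Theorem B. Neither relies on any
result from the works cited above. Section~\ref{sec:sharp} proves Corollary C.

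\section{The definition of the maps $p_d$}\label{sec:maps}

Fix $d\in\N$. Let $\Omega=(\F^d)^{\N}$ be the space of matrices over $\F$ with
$d$ rows and with columns indexed by $\N$. Let $C$ be the additive group of
functions $\Omega\to\F$ which depend on only finitely many columns, and put
\[
G=C\times\FF .
\]
This is a countably infinite vector space over $\F$, so it is isomorphic to
$\FF$. It therefore suffices to prove Theorem B with $G$ as the acting group and
as the target of $p_d$.

Define $q_d:\FF\to C$ and $p_d:\FF\to G$ by
\[
q_d(\xi)(M)=\begin{cases}0&\text{if }M\xi=0,\\ 1&\text{if }M\xi\ne0,\end{cases}
\qquad\qquad p_d(\xi)=(q_d(\xi),0).
\]
Here $q_d(\xi)\in C$ because $\xi$ has finite support. Clearly $p_d(0)=0$.

\begin{lem}\label{lem:degree}
The map $p_d$ is a polynomial, and its degree is exactly $d$.
\end{lem}

\begin{proof}
Let $k\ge1$ and $\xi,h_1,\dots,h_k\in\FF$. In characteristic two,
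\[
D_{h_1}\cdots D_{h_k}q_d(\xi)=\sum_{c\in\F^k}q_d(\xi+c_1h_1+\dots+c_kh_k).
\]
Evaluate this at $M\in\Omega$. The number of terms is even, so the sum is the
parity of the number of terms equal to $0$. In other words, it is the parity of
the number of solutions $c\in\F^k$ of
\[
c_1Mh_1+\dots+c_kMh_k=M\xi ,
\]
a system of $d$ linear equations in $k$ unknowns.

If $k=d+1$, the solution set is empty or is a coset of a non-zero subspace, so
its size is even. Hence all derivatives of order $d+1$ vanish. If $k=d$,
$h_i=e_i$ for each $i$, and the first $d$ columns of $M$ form the identity
matrix, there is exactly one solution. Hence some derivative of order $d$ does
not vanish.
\end{proof}

\section{Proof of Theorem B}\label{sec:proof}

Give the circle $\R/\Z$ its Lebesgue measure, and give $\Omega$ the measure under
which the columns are independent and uniform in $\F^d$. Let
$(X,\mathcal A,\mu)$ be the product of copies of $(\R/\Z)\times\Omega$ indexed by
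$\FF$, and write its points as $x=(t_v,M_v)_{v\in\FF}$. For $(f,\eta)\in G$, set
\[
T^{(f,\eta)}x=\Big(t_{v+\eta}+\tfrac12f(M_{v+\eta}),\;M_{v+\eta}\Big)_{v\in\FF},
\]
where $a\mapsto\frac12a$ is the embedding of $\F$ in $\R/\Z$. Substitution gives
$T^{(f,\eta)}T^{(f',\eta')}=T^{(f+f',\eta+\eta')}$. The map $T^{(f,\eta)}$
permutes the coordinates and applies $(t,M)\mapsto(t+\frac12f(M),M)$ to each of
them. The latter map is a rotation for each fixed $M$, so it preserves measure by
Fubini's theorem. Thus $T$ is a $\mu$-preserving action of $G$.

\medskip
$\bullet$ \emph{The action is weakly mixing.} If $A,B\in\mathcal A$ depend on
finitely many coordinates $v$, then $A$ and $T^{(0,e_k)}B$ depend on disjoint
sets of coordinates for all large $k$. Hence
\[
\lim_{k\to\infty}\mu(A\cap T^{(0,e_k)}B)=\mu(A)\mu(B).
\]
Every measurable set can be approximated in measure by such sets, so the same
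limit holds for all $A,B\in\mathcal A$.

\medskip
$\bullet$ \emph{The intersections have measure $\delta/2^d$.} For
$\delta\in(0,1/2]$ let $A_\delta=\{x\in X\mid t_0\in[0,\delta)\}$, a set of
measure $\delta$. The map $T^{p_d(\xi)}$ fixes $t_0$ if $M_0\xi=0$, and adds
$1/2$ to it otherwise. The arcs $[0,\delta)$ and $[0,\delta)+1/2$ are disjoint,
so
\[
A_\delta\cap T^{-p_d(\xi)}A_\delta
=\{x\in X\mid t_0\in[0,\delta)\text{ and }M_0\xi=0\}.
\]
If $\xi\ne0$, then $M_0\xi$ is a non-empty sum of independent uniform vectors in
$\F^d$, so it is uniform. It is also independent of $t_0$. The set above
therefore has measure $\delta/2^d$.

\medskip
Together with Lemma~\ref{lem:degree}, this proves Theorem B, and hence
Theorem A.\qed

\begin{rem}
The applications in \cite{Z} use the particular polynomial
$\xi\mapsto(\xi^{\otimes d},0)$, with values in $(\FF)^{\otimes d}\times\FF$.
Theorem B holds for this polynomial too. Expanding \eqref{eq:OR} and using
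$\xi_i^2=\xi_i$ gives $q_d(\xi)=\sum_I f_I\prod_{i\in I}\xi_i$, where $f_I\in C$
and $I$ runs over the subsets of $\N$ with $1\le|I|\le d$. For each $I$, choose
one tuple $(i_1,\dots,i_d)$ whose set of entries is $I$. Let
$L:(\FF)^{\otimes d}\to C$ be the linear map which sends
$e_{i_1}\otimes\dots\otimes e_{i_d}$ to $f_I$ for the chosen tuples, and sends
all other basis tensors to $0$. Then $L(\xi^{\otimes d})=q_d(\xi)$, so the action
$(u,\eta)\mapsto T^{(Lu,\eta)}$ satisfies \eqref{eq:B} along
$(\xi^{\otimes d},0)$. It is weakly mixing because it contains the maps
$T^{(0,e_k)}$.
\end{rem}

\section{The proof of Corollary C}\label{sec:sharp}

We follow the spectral argument of \cite[Section 5]{Z}, replacing its parity step
by the classical minimum distance bound for Reed--Muller codes
\cite[Chapter 13]{MS}. We include a proof of that bound.

\begin{lem}\label{lem:RM}
Let $d\ge0$, and let $u:\F^n\to\F$ be a non-zero function whose derivatives of
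order $d+1$ all vanish. Then $|\operatorname{supp}u|\ge2^{n-d}$.
\end{lem}

\begin{proof}
We use induction on $d$. The claim is clear for constant $u$, which covers
$d=0$. Otherwise some $D_hu$ is non-zero, and the induction hypothesis gives
$|\operatorname{supp}D_hu|\ge2^{n-d+1}$. The claim follows because
$\operatorname{supp}D_hu\subseteq\operatorname{supp}u\cup(h+\operatorname{supp}u)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Theorem B gives $a_d\le2^{-d-1}$. For the reverse inequality, take any system,
set $A$ and polynomial $p$ as in the definition of $a_d$. The function
$F=2\cdot\mathbf 1_A-1$ has norm one in $L^2(\mu)$. By Bochner's theorem, there
is a probability measure $\sigma$ on the dual group
$\operatorname{Hom}(\FF,\F)$ such that, for all $g\in\FF$,
\[
4\mu(A\cap T^{-g}A)-1=\langle F\circ T^g,F\rangle
=\int(-1)^{\ell(g)}\,d\sigma(\ell)=2\sigma(\{\ell\mid\ell(g)=0\})-1.
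\]
Thus $\mu(A\cap T^{-g}A)=\frac12\sigma(\{\ell\mid\ell(g)=0\})$.

Let $V_n$ be the span of $e_1,\dots,e_n$. For each $\ell$, the function
$1+\ell\circ p$ on $V_n$ equals $1$ at the origin, and its derivatives of order
$d+1$ vanish. By Lemma~\ref{lem:RM}, $\ell(p(\xi))=0$ for at least $2^{n-d}-1$
non-zero $\xi\in V_n$. Integrating over $\ell$, we get
\[
\frac1{2^n-1}\sum_{\xi\in V_n\setminus\{0\}}\mu(A\cap T^{-p(\xi)}A)
\ge\frac12\cdot\frac{2^{n-d}-1}{2^n-1}.
\]
Letting $n\to\infty$ shows that
$\sup_{\xi\ne0}\mu(A\cap T^{-p(\xi)}A)\ge2^{-d-1}$.
\end{proof}

\end{document}
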